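# Commutative Closures of Regular Languages: Context-Freeness and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract**

*We show that Hilbert's tenth problem over the rationals reduces to the question whether the commutative closure of a regular language is context-free. By the recent negative solution of the former problem, the question is undecidable, so commutative context-free languages have no effective characterization. Earlier work had settled special cases and refuted a general criterion conjectured by Fliess. Our proof studies Parikh images through convex geometry. A pushdown automaton can test several linear inequalities on letter counts if no two of them can fail together. Conversely, for a suitable family of languages, every grammar yields rational inequalities of which a constant fraction of the pairs have this property. As applications, we show that grammars for commutative closures admit no computable size bound, and that context-free separability of commutative closures is undecidable.*

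## 1 Introduction

The *commutative closure* $\mathrm{com}(L)$ of a language $L$ consists of all rearrangements of its words. It depends only on the *Parikh image* of $L$, the set of its letter-count vectors. By Parikh's Theorem [14], regular and context-free languages have the same Parikh images, namely the semilinear sets. Every commutative context-free language is therefore the commutative closure of a regular language. The converse fails: the closure of $(ab)^*$ is context-free, but that of $(abc)^*$ is not. This paper concerns the problem of telling the two cases apart:

> Given a nondeterministic finite automaton (NFA) $A$, is $\mathrm{com}(L(A))$ context-free?

Several neighbouring questions were answered long ago. Regularity of the closure is decidable, by work of Ginsburg and Spanier [5]. Over two letters the closure is always context-free [10, 15]. Fliess conjectured that a commutative language over $a_1,\dots,a_k$ is context-free whenever its intersection with $a_{\pi(1)}^*\cdots a_{\pi(k)}^*$ is context-free for every permutation $\pi$. Beauquier, Blattner and Latteux [1] proved this for closures of languages $FP^*$ with $F$ and $P$ finite. Kortelainen [8] refuted it in general. To our knowledge, the decision problem has remained open.

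The main obstacle is that a grammar may treat two rearrangements of a word in unrelated ways. It need not contain any single mechanism that works for all orders of the letters. A lower bound must defeat all its mechanisms with one word.

**Contributions** Given an integer polynomial $F$, we compute an NFA $A$ such that $\mathrm{com}(L(A))$ is context-free if and only if $F$ has a rational zero (Theorem 5.1). The existence of a rational zero was recently shown to be undecidable in the preprint [13], so the problem above is undecidable too. The reduction does not depend on [13], which is used only in Section 6.

Part of our proof resembles To's analysis of Parikh images [18]. He splits a run into a bounded part and short cycles, and then applies convex geometry to the cone that the cycles generate. We apply a similar decomposition simultaneously to all parts of a derivation tree. Convex separation then gives rational linear forms that are bounded below on every part. A carefully chosen word forces many pairs of these forms to have disjoint negative regions (Theorem 4.1). Disjointness is a nonlinear condition, and we use it to encode polynomial equations. In the other direction, decomposing the integer points of a cone lets us build a pushdown automaton (Theorem 3.1).

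The alphabet is part of the input throughout. We do not settle the problem for any fixed alphabet of three or more letters.

**Related work** Ginsburg's problem asks whether $\{a_1^{x_1}\cdots a_k^{x_k}:\mathbf x\in S\}$ is context-free for a given semilinear set $S$; see [6, 7, 11]. Cadilhac [2] recently reduced rational solvability to that problem, and his is the closest result to ours. It concerns one fixed order of the letters, and context-freeness does not pass from that order to the closure. For example, $\{a^nb^nc^md^m\}$ is context-free, but its closure is not. Our proofs do not use [2]. Theorem 3.1 is close in spirit to the positive result of [1], and we prove directly the geometric version that we need.

**Organization** Section 2 collects definitions. Section 3 gives a sufficient condition for context-freeness, and Section 4 a partial converse. The reduction is in Section 5 and its consequences are in Section 6. Three lemmas are proved in the appendix.

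## 2 Preliminary

**General notations** We write $[r]=\{1,\dots,r\}$, $\mathbf 1$ for the all-ones vector, and $\preceq$ for the componentwise order. For a finite set $V$ of vectors, $\mathbf{cone}(V)$ and $\mathbf{cone}_{\mathbb N}(V)$ are its sets of nonnegative real and nonnegative integer combinations.

**Languages** Let $\Sigma$ have $k$ letters. The vector of letter counts of a word $w$ is $\mathcal P(w)\in\mathbb N^k$. A *semilinear set* is a finite union of sets $\mathbf v+\mathbf{cone}_{\mathbb N}(V)$ in $\mathbb N^k$. Every Presburger-definable subset of $\mathbb N^k$ is effectively semilinear [6]. Hence one can compute an NFA having it as its Parikh image.

**Forms and caps** A *form* is a linear function on $\mathbb R^k$ with rational coefficients. We abbreviate $h(\mathcal P(w))$ to $h(w)$. The *cap* of $h$ is
$$\{\mathbf x\in\mathbb R_{\ge0}^k:h(\mathbf x)<0\}.$$
Two caps that meet have a common integer point, by approximation and scaling.

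**Lemma 2.1** *Two forms $h,h'$ with nonempty caps have disjoint caps iff, for some rational $\lambda>0$, the form $h+\lambda h'$ is nonnegative on every letter.*

**Proof.** Sufficiency is clear. If the caps are disjoint, the system $\mathbf x\succeq\mathbf 0$, $h(\mathbf x)\le-1$, $h'(\mathbf x)\le-1$ is infeasible. Farkas' lemma [16] gives rationals $\mu,\mu'\ge0$, not both zero, with $\mu h+\mu'h'$ nonnegative on every letter. Both are positive, because both caps are nonempty. □

**Integer points of cones** We also need Gordan's lemma: if $C\subseteq\mathbb R^k_{\ge0}$ is a rational polyhedral cone, then $C\cap\mathbb N^k=\mathbf{cone}_{\mathbb N}(V)$ for a finite $V$. Indeed, fix integer generators of $C$. By Carathéodory's theorem, an integer point of $C$ is a nonnegative combination of at most $k$ of them. Removing the integer parts of the coefficients leaves a bounded integer point of $C$. These remainders are the canonical vectors of [18].

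## 3 Cones with disjoint caps

In this section we show that one stack can test any number of inequalities whose caps are disjoint.

**Theorem 3.1** *Let $h_1,\dots,h_r$, with $r\ge1$, be forms whose caps are nonempty and pairwise disjoint. Then $\{w: h_i(w)\ge0\text{ for all }i\}$ is context-free.*

The automaton first discards small groups of letters that satisfy all the inequalities. It stops when one inequality is nearly tight on the remaining letters. From then on, a single counter suffices.

Scale the forms to have integer coefficients, and let $C=\{\mathbf x\succeq\mathbf 0:h_i(\mathbf x)\ge0\text{ for all }i\}$. A letter $a$ *lies in cap $i$* if $h_i(a)<0$. Lemma 2.1 gives two observations.

- **(O1)** If $\mathbf x\succeq\mathbf 0$ and $h_i(\mathbf x)=0$ for some $i$, then $\mathbf x\in C$.
- **(O2)** The form $h_i$ is positive on every letter that lies in another cap.

If $a$ lies in cap $i$ and $b$ in another cap, then $h_i(b)\mathcal P(a)-h_i(a)\mathcal P(b)$ is therefore a nonzero point of $C$. Choose positive integer multiples $\mathbf v_{ab}$ of these vectors that all have the same largest entry $D\ge1$. Let $E$ be the maximum of $h_i(\mathbf x)$ over $i\in[r]$ and $\mathbf x\in\{0,\dots,D\}^k$.

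**The first phase**

The automaton keeps a multiset of letters, the *buffer*, in its finite control. Its stack holds packets $a^D$. It repeatedly performs the first applicable step of the following list.

1. If the buffer holds $D$ copies of a letter lying in no cap, discard them.
2. If the buffer holds $D$ copies of $a$, the top packet is $b^D$, and $a,b$ lie in different caps, pop the packet into the buffer and discard $\mathbf v_{ab}$.
3. If the buffer holds $D$ copies of a letter, move them to the stack as a packet.
4. Read an input letter into the buffer.

Steps 1–3 do not increase the size of the buffer, so it never holds more than $kD$ letters. All letters on the stack lie in one cap. The procedure terminates, since between discards letters only move from the input towards the stack.

Let $\mathbf y$ count the letters not yet discarded, including the unread ones. On input $w$ we always have $\mathcal P(w)-\mathbf y\in C$.

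**The second phase**

Write $C\cap\mathbb N^k=\mathbf{cone}_{\mathbb N}(V)$. At a nondeterministically chosen moment, the automaton ends the first phase. It guesses $i\in[r]$ and a sum $\mathbf y_0$ of at most $E$ vectors of $V$, and accepts iff
$$\mathbf y\succeq\mathbf y_0\quad\text{and}\quad h_i(\mathbf y)=h_i(\mathbf y_0).\tag{1}$$

To implement this test, note that by (O2) the form $h_i$ has the same nonzero sign on all stored packets. Suppose that it is positive; the other case is symmetric. Keep a signed counter above the packets, initialized to $h_i(\text{buffer})-h_i(\mathbf y_0)$, and add to it the value of each letter read. Whenever the counter is negative and packets remain, pop a packet and add its value. Such negative values are bounded and can be held in the finite control, so the packets are accessible when needed.

The equality in (1) holds iff this process ends with counter zero and no packets. In that case every letter counted by $\mathbf y$ has passed through the control, which can thus also check $\mathbf y\succeq\mathbf y_0$.

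**Correctness**

If (1) holds, then $\mathbf y-\mathbf y_0\in C$ by (O1), and hence $\mathcal P(w)\in C$.

Conversely, let $\mathcal P(w)\in C$. Stop the first phase as soon as $h_i(\mathbf y)\le E$ for some $i$. This happens at the latest when no step applies, because then the input is exhausted, the buffer has entries below $D$, and the stack lies in one cap. Each discard lowers each form by at most $E$, so $\mathbf y\in C$ when we stop.

Write $\mathbf y$ as a sum of vectors of $V$. On each summand $h_i$ is a nonnegative integer, so it is positive on at most $E$ of them. Their sum $\mathbf y_0$ satisfies (1). This proves Theorem 3.1. □

## 4 Parikh images of derivation trees

In this section we prove a partial converse for a particular family of languages. Let $\Sigma$ contain distinguished letters $a_1,\dots,a_r$. A *system* $\Theta$ consists of a $\mathbb Q$-vector space $U$ of forms and of forms $f_1,\dots,f_r$ such that:

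- **(S1)** every form in $U$ vanishes on $a_1,\dots,a_r$ and on $\mathbf 1$;
- **(S2)** $f_i(a_i)=-1$, $f_i(a_j)=2$ for $j\ne i$, and $f_i(\mathbf 1)\ge0$.

Let $W\subseteq\mathbb R^k$ be the common zero set of $U$, and define
$$L_\Theta=\{w:\ \mathcal P(w)\notin W\ \text{ or }\ f_i(w)\ge0\text{ for all }i\}.$$
This language is commutative and its Parikh image is Presburger-definable. So it is effectively of the form $\mathrm{com}(L(A))$.

A *lift* is a tuple $(h_1,\dots,h_r)$ with $h_i\in f_i+U$. Replacing the $f_i$ by a lift changes neither $L_\Theta$ nor the values in (S2). In particular, the caps of a lift are nonempty. Put $\delta=3^{-7}$. A lift is *dense* if the caps of $h_i$ and $h_j$ are disjoint for more than $\delta r^2$ ordered pairs $(i,j)$.

**Theorem 4.1** *Let $\Theta$ be a system with $r\ge9$.*

1. *If some lift has pairwise disjoint caps, then $L_\Theta$ is context-free.*
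2. *If $L_\Theta$ is context-free, then some lift is dense. More precisely, from $\Theta$ and any context-free grammar $G$ one can compute a finite list of lifts, which contains a dense one if $G$ generates $L_\Theta$.*

For the first part, $L_\Theta$ is the union of the language in Theorem 3.1 and the one-counter languages $\{w:u(w)\ne0\}$, where $u$ ranges over a basis of $U$.

The rest of the section proves the second part. We build a word from long blocks, each lying essentially in one cap. A derivation tree has to pair these blocks with each other. Sparse obstacles inside the blocks prevent it from pairing two blocks whose caps meet.

**Cones of pumps**

Put $G$ in Chomsky normal form; the empty word plays no role. We regard a derivation tree as a binary tree with one letter at each leaf, and identify a node with the interval of positions below it. A *ring* is a difference $\nu\setminus\nu'$ of nodes $\nu'\subseteq\nu$. Nodes and rings have Parikh vectors in the obvious way.

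The next lemma is the pumping argument of [14], arranged like the cycle decomposition in [18, Lemma 4.2]. Its proof is in Appendix A.

**Lemma 4.2** *One can compute $b\in\mathbb N$ and, for each set $X$ of nonterminals, a finite set $V_X\subseteq\mathbb N^k$ with the following properties. If a derivation tree of $w$ uses exactly the nonterminals $X$, then*

1. *$\mathcal P(w)+\mathbf{cone}_{\mathbb N}(V_X)\subseteq\mathcal P(L(G))$;*
2. *every node and ring has its Parikh vector in $\{0,\dots,b\}^k+\mathbf{cone}_{\mathbb N}(V_X)$.*

For each $X$, use linear programming to select a lift whose forms are all nonnegative on $V_X$, if there is one. The *selected* lifts make up our list. From now on, assume that $G$ generates $L_\Theta$.

**Lemma 4.3** *There is a constant $B$ such that, for every derivation tree of a word $w$ with $\mathcal P(w)\in W$, some selected lift satisfies $h_i\ge-B$ on all nodes and rings, for all $i$.*

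**Proof.** Let $X$ be the set of nonterminals of the tree. Suppose that $f_i(\mathbf v)<0$ for some $\mathbf v\in\mathbf{cone}(V_X)\cap W$. All the data are rational, so we may take $\mathbf v\in\mathbf{cone}_{\mathbb N}(V_X)$. For large $n$, the vector $\mathcal P(w)+n\mathbf v$ lies in $W$ and has negative $f_i$-value. This contradicts Lemma 4.2(1).

Thus $f_i\ge0$ on $\mathbf{cone}(V_X)\cap W$. By Farkas' lemma, some form in $f_i+U$ is nonnegative on $V_X$. So a lift was selected for $X$. Lemma 4.2(2) gives the bound, uniformly over the finitely many $X$. □

**A word that is hard to parse**

A graph on $[\ell]$ is *noncrossing* if it has no edges $\{\sigma,\tau\}$, $\{\sigma',\tau'\}$ with $\sigma<\sigma'<\tau<\tau'$.

**Lemma 4.4** *There is a sequence $i_1,\dots,i_\ell\in[r]$ in which no value occurs more than $\ell/2$ times, and which has the following property. For every noncrossing matching on $[\ell]$ with at least $\ell/6$ edges, more than $\delta r^2$ distinct pairs $(i_\sigma,i_\tau)$ arise from its edges $\sigma<\tau$.*

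A random sequence works; see Appendix B. Fix such a sequence.

Next, fix nonempty words $x_1,\dots,x_p$, with $p\ge1$, such that whenever two forms of a selected lift have caps that meet, some $x_m$ is negative under both. The two forms are allowed to coincide. For integer parameters $M$ and $t$, and for $\sigma\in[\ell]$, define the *block*
$$R_\sigma=\Bigl(\prod_{m=1}^{p}a_{i_\sigma}^{\,t^{\ell+1-\sigma}}\,x_m^{M}\Bigr)^{t^{\sigma}}.$$
We call the displayed factors $x_m^M$ *obstacles* and the other positions *plain*. Every block has $T=pt^{\ell+1}$ plain positions. Consecutive obstacles in a block are separated by at least $t$ of them.

We shall fix $M$ first and then let $t\to\infty$. All asymptotic notation refers to this limit and is uniform over the selected lifts. The obstacles of $R_\sigma$ have $O(t^\sigma)$ letters, so all obstacles together have $o(T)$ letters.

Choose a nonempty word $R_{\ell+1}$ of length $o(T)$ that completes the Parikh vector of all the obstacles to a multiple of $\mathbf 1$. Let
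$$w=R_1\cdots R_\ell R_{\ell+1}.$$
By (S1), $\mathcal P(w)\in W$. By (S2) and the frequency bound in Lemma 4.4, $f_i(w)\ge0$ for all $i$. Hence $w\in L_\Theta$.

Fix a derivation tree of $w$ and the lift given by Lemma 4.3. Write $h^\sigma$ for $h_{i_\sigma}$.

**Lemma 4.5** *For large $t$, every node contained in a block $R_\sigma$, $\sigma\le\ell$, has length $O(1)$. If it meets an obstacle $x^M$ with $h^\sigma(x)<0$, its length is at most a constant $c$ independent of both $M$ and $t$.*

**Proof.** A node with $y$ plain positions meets at most $1+y/t$ obstacles. Applying $h^\sigma$ gives $-B\le-y+O(1+y/t)$. Hence $y=O(1)$, and for large $t$ the node meets at most one obstacle. This proves the first claim.

In the second case the node consists of $y$ plain positions, $y'$ complete copies of $x$, and at most $2|x|$ other letters. Therefore
$$y+y'|h^\sigma(x)|\le B+2|x|\max_{a\in\Sigma}|h^\sigma(a)|,$$
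which bounds its length independently of $M$ and $t$. □

Now fix $M>2c$ so large that the following holds whenever $h$ is a form of a selected lift and $h(x_m)<0$:
$$\text{after deleting any }2c\text{ or fewer letters from }x_m^M\text{, the }h\text{-value is below }-B.\tag{2}$$

**Chains**

For $\sigma<\tau\le\ell+1$, the *chain* $(\sigma,\tau)$ is the set of nodes that begin in $R_\sigma$ and end in $R_\tau$. If it is nonempty, it consists of consecutive nodes $\nu_0\supset\dots\supset\nu_q$ on one branch.

Each $\nu_j\setminus\nu_{j+1}$ is a node contained in $R_\sigma$ or in $R_\tau$, and we call it a *tile*. The tiles form one interval in $R_\sigma$ and one in $R_\tau$, the two *sides* of the chain. Denote their lengths by $s_{\sigma\tau}$ and $s_{\tau\sigma}$ respectively. For an empty chain both are zero.

Let $\sigma\le\ell$. The maximal nodes contained in $R_\sigma$ partition it. Each of them is either a tile of exactly one chain or a child of the last node of a chain. There are $O(1)$ nodes of the second kind, so Lemma 4.5 gives
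$$\sum_{\tau\ne\sigma}s_{\sigma\tau}=T+o(T).\tag{3}$$

The two sides of a chain form a ring. The form $h^\sigma$ equals $-1$ on plain letters of $R_\sigma$ and is at most $2$ on all other plain letters. Only $o(T)$ positions of $w$ are not plain. Lemma 4.3 therefore gives
$$s_{\sigma\tau}\le2s_{\tau\sigma}+o(T)\qquad(\sigma\le\ell,\ \tau\ne\sigma).\tag{4}$$
In particular, $s_{\sigma,\ell+1}=o(T)$.

**Lemma 4.6** *If $\sigma<\tau\le\ell$ and the caps of $h^\sigma$ and $h^\tau$ meet, then $s_{\sigma\tau}$ and $s_{\tau\sigma}$ are $o(T)$.*

**Proof.** Choose $x=x_m$ negative under both forms. Consider an obstacle $x^M$ contained in the side of the chain that lies in $R_\tau$. By Lemma 4.5, the tiles contained in this obstacle cover all but at most $2c$ of its letters.

Take the ring that runs along the chain from the first of these tiles to the last. It consists of these tiles and an interval of $R_\sigma$. By (2), the tiles have total $h^\sigma$-value below $-B$. So the interval has positive $h^\sigma$-value, and must contain a letter of an obstacle of $R_\sigma$.

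Different obstacles $x^M$ give disjoint rings. Hence the side in $R_\tau$ contains only $O(t^\sigma)$ of them. They recur in $R_\tau$ with period $O(t^{\ell+1-\tau})$, so
$$s_{\tau\sigma}=O(t^{\ell+1+\sigma-\tau})=O(t^\ell)=o(T).$$
The bound on $s_{\sigma\tau}$ follows from (4). □

**Counting disjoint pairs**

Join $\sigma,\tau\in[\ell]$ by an edge if their chain is nonempty and the caps of $h^\sigma,h^\tau$ are disjoint. This graph is noncrossing, because any two nodes are nested or disjoint. Take a maximal matching, and let $Z$ be its vertex set.

Every neighbour of a vertex $\sigma\in[\ell]\setminus Z$ lies in $Z$. By (3), (4) and Lemma 4.6, such a vertex satisfies
$$T\le\sum_{\tau\in Z}s_{\sigma\tau}+o(T)\le2\sum_{\tau\in Z}s_{\tau\sigma}+o(T).$$
Summing over these $\sigma$ and using (3) again gives $(\ell-|Z|)T\le2|Z|T+o(T)$.

For large $t$ we conclude that $|Z|\ge\ell/3$, so the matching has at least $\ell/6$ edges. By Lemma 4.4 the lift is dense. This proves Theorem 4.1. □

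## 5 Lower bound

We now prove the main result.

**Theorem 5.1** *Given a polynomial $F$ with integer coefficients, one can compute an NFA $A$ such that $\mathrm{com}(L(A))$ is context-free iff $F$ has a rational zero.*

The two conditions in Theorem 4.1 differ, so the encoding has to be redundant. A zero of $F$ will make all pairs of caps disjoint, while any dense lift will already determine a zero.

We may assume that $F$ is nonconstant. We begin with an arithmetic lemma, proved in Appendix C.

**Lemma 5.2** *From $F$ one can compute $n,d\ge1$ and, for every rational $\eta>0$, a finite set $\mathcal Q_\eta\subseteq\mathbb Q[u_1,\dots,u_n]$ of polynomials of degree at most $d$, such that:*

1. *if $F$ has a rational zero, then $\mathcal Q_\eta$ has a common rational zero with $|u_j-1|\le6\eta$ for all $j$;*
2. *if $\mathcal Q_\eta$ has a common complex zero such that, for some $m\ge1$, all $u_j^m$ are positive rationals, then $F$ has a rational zero.*

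*The number $n$ depends only on the number of variables of $F$.*

**Parameters**

By the Kővári–Sós–Turán theorem [9], for fixed $s$ an $r$-vertex graph without a subgraph $K_{s,s}$ has $O(r^{2-1/s})$ edges. So we can compute $r\ge9$ such that every graph on $[r]$ with more than $\delta r^2/2$ edges contains $K_{n+3,n+3}$.

Choose vectors $\mathbf g_{ij}=-\mathbf g_{ji}\in\mathbb Z^n$, for distinct $i,j\in[r]$, with the following property. For all distinct $i,i',j_0,\dots,j_n$, the vectors
$$\mathbf c_s=(\mathbf g_{ij_s}-\mathbf g_{i'j_s})-(\mathbf g_{ij_0}-\mathbf g_{i'j_0})\qquad(s\in[n])\tag{5}$$
are linearly independent. Their determinant is a nonzero polynomial in the entries of the $\mathbf g$'s, since $\mathbf g_{ij_s}$ occurs only in $\mathbf c_s$. There are finitely many such determinants, so a suitable choice exists and can be found by search.

Compute $m,\kappa\ge1$ such that, for every family (5) and every standard basis vector $\mathbf e_j$, the vector $m\mathbf e_j$ is a sum of at most $\kappa$ vectors $\pm\mathbf c_s$. Put
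$$\Gamma=\max\|\mathbf g_{ij}\|_\infty,\quad D=m+d+4(\kappa+1)\Gamma,\quad\Omega=\{-D,\dots,D\}^n,\quad\eta=\frac1{24nD}.$$
If $\mathbf u$ is real and $|u_j-1|\le6\eta$ for all $j$, then $|\ln u_j|\le12\eta$. Hence every monomial $\mathbf u^\alpha$ with $\alpha\in\Omega$ lies in $[1/2,2]$.

**The system**

We use the standard linearization that replaces each monomial by an unknown. Let $\mathcal Y$ be the space of functions $y:\Omega\to\mathbb Q$ such that
$$\sum_\beta Q_\beta\,y(\alpha+\beta)=0\tag{6}$$
for every $Q=\sum_\beta Q_\beta\mathbf u^\beta\in\mathcal Q_\eta$ and every $\alpha$ with $\alpha+\{0,\dots,d\}^n\subseteq\Omega$.

A zero $\mathbf u$ as in Lemma 5.2(1) gives the element $\alpha\mapsto\mathbf u^\alpha$ of $\mathcal Y$. So if no $y\in\mathcal Y$ has $y(\mathbf 0)=1$, then $F$ has no rational zero, and we output an NFA for $(abc)^*$. Assume from now on that such a $y$ exists.

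For each two-element set $e=\{i,j\}\subseteq[r]$, let $\Phi_e$ consist of the following linear functions of $Y=(y_1,\dots,y_r)\in(\mathbb Q^\Omega)^r$:
$$\pm y_l(\alpha)\quad(l\notin e,\ \alpha\in\Omega),\qquad\pm\bigl(y_i(\alpha+\mathbf g_{ij})-y_j(\alpha)\bigr)\quad(\alpha,\ \alpha+\mathbf g_{ij}\in\Omega).$$
This set is unchanged when $i$ and $j$ are swapped.

The alphabet consists of $a_1,\dots,a_r$ and a letter $b_{e,\varphi}$ for each $e$ and each $\varphi\in\Phi_e$. Define forms $\chi_i$, and $\langle Y\rangle$ for $Y\in\mathcal Y^r$, by their values on letters:

| | $a_i$ | $a_j$, $j\ne i$ | $b_{e,\varphi}$, $i\in e$ | $b_{e,\varphi}$, $i\notin e$ |
|---|---|---|---|---|
| $\chi_i$ | $-1$ | $2$ | $0$ | $6$ |
| $\langle Y\rangle$ | $0$ | $0$ | $\varphi(Y)$ | $\varphi(Y)$ |

Let $U$ consist of the forms $\langle Y\rangle$ with $y_l(\mathbf 0)=0$ for all $l$. Let $f_i$ be any form of the shape
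$$\chi_i+\langle Y_i\rangle,\qquad Y_i=(y_{i1},\dots,y_{ir})\in\mathcal Y^r,\quad y_{ii}(\mathbf 0)=1,\quad y_{il}(\mathbf 0)=0\ \ (l\ne i).\tag{7}$$
Then $f_i+U$ is exactly the set of forms (7). Each $\Phi_e$ is closed under negation, so $\langle Y\rangle(\mathbf 1)=0$. Thus (S1) and (S2) hold, and we have a system $\Theta$. We output an NFA $A$ with $\mathrm{com}(L(A))=L_\Theta$.

**From zeros to lifts**

**Lemma 5.3** *If $F$ has a rational zero, then some lift has pairwise disjoint caps.*

**Proof.** Take $\mathbf u$ from Lemma 5.2(1). Define $h_i$ by (7), with $y_{ii}(\alpha)=\mathbf u^\alpha$ and $y_{il}=0$ for $l\ne i$. Then $|\varphi(Y_i)|\le2$ for all $\varphi$.

For $i\ne j$ put $\lambda=\mathbf u^{\mathbf g_{ij}}\in[1/2,2]$. We evaluate $h_i+\lambda h_j$ on each letter.

- On the letters $a_l$, its values are $2\lambda-1$, $2-\lambda$ and $2+2\lambda$.
- On $b_{e,\varphi}$ with $e=\{i,j\}$, its value is $\varphi(Y_i+\lambda Y_j)=0$.
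- On every other letter, its value is at least $6\min(1,\lambda)-2-2\lambda$.

All these numbers are nonnegative, so Lemma 2.1 applies. □

**From lifts to zeros**

**Lemma 5.4** *If some lift is dense, then $F$ has a rational zero.*

**Proof.** Write the lift as in (7). By the choice of $r$, there are disjoint sets $I,J\subseteq[r]$ of size $n+3$ such that $h_i,h_j$ have disjoint caps for all $i\in I$ and $j\in J$. Lemma 2.1 gives rationals $\lambda_{ij}>0$ with $h_i+\lambda_{ij}h_j$ nonnegative on all letters. Since $\Phi_{\{i,j\}}$ is closed under negation, all its members vanish on $Y_i+\lambda_{ij}Y_j$. That is,
$$y_{il}+\lambda_{ij}y_{jl}=0\qquad(l\ne i,j),\tag{8}$$
$$(y_{ii}+\lambda_{ij}y_{ji})(\alpha+\mathbf g_{ij})=(y_{ij}+\lambda_{ij}y_{jj})(\alpha)\qquad(\alpha,\ \alpha+\mathbf g_{ij}\in\Omega).\tag{9}$$

*Step 1: one function per index.* We claim that, after deleting at most two elements from each of $I$ and $J$, the function
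$$z_i=y_{ii}+\lambda_{ij}y_{ji}\qquad(i\in I)$$
does not depend on $j\in J$, and the function
$$z_j=y_{jj}+\lambda_{ij}^{-1}y_{ij}\qquad(j\in J)$$
does not depend on $i\in I$.

Call a 4-cycle $i,j,i',j'$ *balanced* if $\lambda_{ij}\lambda_{i'j'}=\lambda_{ij'}\lambda_{i'j}$. Suppose first that there are two vertex-disjoint unbalanced cycles. For any $l\in I\cup J$, one of them avoids $l$. Following (8) around it shows that $y_{vl}=0$ at each of its vertices $v$. The complete bipartite graph remains connected when $l$ is removed, so (8) gives $y_{vl}=0$ for every $v\in(I\cup J)\setminus\{l\}$. The claim follows, with $z_v=y_{vv}$.

Otherwise, delete the vertices of one unbalanced cycle, if there is any. All remaining 4-cycles are balanced. For $i'\ne i$ in $I$ and $j'\ne j$ in $J$, equation (8) gives
$$\lambda_{ij}y_{ji}=-\frac{\lambda_{ij}}{\lambda_{i'j}}\,y_{i'i},\qquad\lambda_{ij}^{-1}y_{ij}=-\frac{\lambda_{ij'}}{\lambda_{ij}}\,y_{j'j}.$$
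By balance, the first ratio is independent of $j$ and the second is independent of $i$. This proves the claim.

Each $z_v$ lies in $\mathcal Y$ and satisfies $z_v(\mathbf 0)=1$. Equation (9) becomes
$$z_i(\alpha+\mathbf g_{ij})=\lambda_{ij}\,z_j(\alpha).\tag{10}$$

*Step 2: periodicity.* Choose distinct $i,i'\in I$ and $j_0,\dots,j_n\in J$, and let $z=z_i$. Following (10) around the cycle $i,j_0,i',j_s$ gives
$$z(\alpha+\mathbf c_s)=\frac{\lambda_{ij_s}\lambda_{i'j_0}}{\lambda_{i'j_s}\lambda_{ij_0}}\,z(\alpha)\qquad(\|\alpha\|_\infty\le D-4\Gamma).$$
Each $m\mathbf e_j$ is a sum of at most $\kappa$ vectors $\pm\mathbf c_s$, and $\|\mathbf c_s\|_\infty\le4\Gamma$. By the choice of $D$, there are therefore positive rationals $\theta_1,\dots,\theta_n$ with
$$z(\alpha+m\mathbf e_j)=\theta_jz(\alpha)\qquad\text{for all }\alpha\in\Omega_0:=\{0,\dots,m+d\}^n.$$

*Step 3: extracting a zero.* Let $\rho_j=\theta_j^{1/m}>0$. On $\Omega_0$, the value $z(\alpha)\rho^{-\alpha}$ depends only on $\alpha$ modulo $m$. Fourier expansion on $(\mathbb Z/m\mathbb Z)^n$ yields
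$$z(\alpha)=\sum_\zeta\gamma_\zeta\,(\zeta\rho)^\alpha\qquad(\alpha\in\Omega_0).$$
Here $\zeta$ ranges over the $n$-tuples of $m$th roots of unity, and $\zeta\rho$ is the componentwise product.

Substituting into (6) gives $\sum_\zeta\gamma_\zeta Q(\zeta\rho)\zeta^\alpha=0$ for all $Q\in\mathcal Q_\eta$ and $\alpha\in\{0,\dots,m-1\}^n$. Characters are linearly independent, so every $\gamma_\zeta Q(\zeta\rho)$ vanishes. Since $z(\mathbf 0)=1$, some $\gamma_\zeta$ is nonzero. Then $\mathbf u=\zeta\rho$ is a common zero of $\mathcal Q_\eta$ with $u_j^m=\theta_j$, and Lemma 5.2(2) applies. □

Theorem 5.1 follows from Theorem 4.1 and Lemmas 5.3 and 5.4. □

## 6 Applications

This section relies on the main theorem of the preprint [13]: *no algorithm decides whether a given polynomial with integer coefficients, in any number of variables, has a rational zero.*

**Context-freeness of commutative closures**

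Theorem 5.1 now answers the question of the introduction.

**Theorem 6.1** *It is undecidable whether the commutative closure of a given regular language is context-free.*

Sun [17] has shown that rational solvability is already undecidable for 27 unknowns. Our $r$ depends only on the number of unknowns. With his result, Theorem 6.1 therefore holds for languages $L_\Theta$ with a fixed number of inequalities.

A jumping finite automaton accepts the commutative closure of the language of its underlying NFA [4]. Context-freeness is thus undecidable for these automata as well.

**Size of grammars**

Over a fixed alphabet, Parikh images of NFAs have descriptions of polynomial size, and in general they have descriptions of exponential size [18]. Grammars for the corresponding commutative languages behave very differently.

**Theorem 6.2** *No computable function of the size of $A$ bounds the size of a smallest context-free grammar for $\mathrm{com}(L(A))$, over all NFAs $A$ for which such a grammar exists.*

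**Proof.** Suppose that there is such a bound. Given $F$, run the construction of Section 5. Unless it finds directly that $F$ has no zero, it produces $\Theta$ and $A$. Up to renaming nonterminals, only finitely many grammars lie within the bound. Compute the list of Theorem 4.1(2) for each of them, and test each lift for density.

If a dense lift appears, then $F$ has a rational zero by Lemma 5.4. Conversely, if $F$ has a rational zero, then one of the grammars generates $L_\Theta$, so a dense lift appears. This decides rational solvability, a contradiction. □

**Separability**

It is decidable whether two commutative closures of regular languages can be separated by a regular language (see [3]). This fails for context-free separators.

**Theorem 6.3** *Given NFAs $A$ and $A'$, it is undecidable whether some context-free language contains $\mathrm{com}(L(A))$ and is disjoint from $\mathrm{com}(L(A'))$.*

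**Proof.** By [6], we can compute $A'$ whose Parikh image is the complement of that of $A$. The only possible separator is then $\mathrm{com}(L(A))$ itself, and Theorem 6.1 applies. □

# APPENDIX

## A Proof of Lemma 4.2

Let $G$ have $N$ nonterminals and put $b=N2^N$. Let $V_X$ consist of the vectors $\mathcal P(uv)$ such that $Y\Rightarrow^+uYv$ for some $Y\in X$ and terminal words $u,v$ with $|uv|\le b$. Each such pump can be inserted any number of times at an occurrence of $Y$. This proves part 1.

For part 2, a node or ring is the terminal yield of a tree with labels in $X$ and at most one *hole*, that is, a leaf carrying no letter. We remove pumps from this tree as follows.

If a hole-free subtree has height at least $N$, then some hole-free subtree has height exactly $N$. It has at most $2^N$ letters and repeats a label along a branch. Remove the pump between the two occurrences.

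Otherwise, every hole-free subtree has fewer than $2^N$ letters. If there is a hole and the path to it has at least $N$ edges, then two of the first $N+1$ nodes of this path have the same label. The pump between them has at most $b$ letters, and we remove it.

Each removal subtracts a nonzero vector of $V_X$. When neither removal applies, at most $b$ letters remain. □

## B Proof of Lemma 4.4

Choose $i_1,\dots,i_\ell$ independently and uniformly. Since $r\ge9$, the probability that some value occurs more than $\ell/2$ times is at most $r2^\ell r^{-\ell/2}\le r(2/3)^\ell$.

A noncrossing matching is determined by marking each position as a left end, a right end, or unmatched. So there are at most $3^\ell$ of them. Fix one with at least $\ell/6$ edges, and fix $H\subseteq[r]^2$ with $|H|\le\delta r^2$. The edges are disjoint, so the probability that all their label pairs lie in $H$ is at most $\delta^{\ell/6}$.

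The second property therefore fails with probability at most $2^{r^2}3^\ell3^{-7\ell/6}$. Both failure probabilities tend to zero as $\ell\to\infty$. □

## C Proof of Lemma 5.2

Let $F$ have $q$ variables, and let $\widehat F(v_0,\dots,v_q)$ be its homogenization with respect to $v_0$. Consider the equations
$$\widehat F(v_0,\dots,v_q)=0,\qquad v_0^2=(2v_{q+1}^2-1)^2+v_{q+2}^2+\dots+v_{q+5}^2.\tag{11}$$
The second equation adapts a classical device for excluding a zero denominator (compare the treatment of homogeneous equations in [12]). Since $\sqrt2$ is irrational, every rational solution has $v_0\ne0$ and so gives a rational zero of $F$.

Conversely, a rational zero of $F$ gives a solution of the first equation in $[-1,1]^{q+1}$ with $v_0\ne0$. Choose a rational $v_{q+1}\in[0,1]$ with $|2v_{q+1}^2-1|\le|v_0|$. Lagrange's four-square theorem then completes a rational solution of (11) in $[-1,1]^{q+6}$.

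Put $n=6(q+6)$ and $d=\max(\deg F,4)$. Name the variables $u_{l,c}$, for $0\le l\le q+5$ and $0\le c\le5$. Let $\mathcal Q_\eta$ express (11) with $v_l=(u_{l,0}-1)/\eta$, together with the equations $u_{l,c}=u_{l,0}+c\eta$. Part 1 is immediate.

For part 2, it suffices to show that each $z=u_{l,0}$ is rational. The numbers $(z+c\eta)^m$ are positive rationals for $c=0,\dots,5$. Hence $z$ is algebraic, and each of its conjugates $z'$ satisfies $|z'|=|z|$ and $|z'+\eta|=|z+\eta|$. This forces $z'\in\{z,\bar z\}$. So either $z$ is rational, or $\mathbb Q(z)$ is an imaginary quadratic field.

In the second case, the six numbers
$$\frac{z+c\eta}{\bar z+c\eta}=1+\frac{z-\bar z}{\bar z+c\eta}\qquad(c=0,\dots,5)$$
are distinct $m$th roots of unity in $\mathbb Q(z)$, all different from $1$. But an imaginary quadratic field contains at most six roots of unity, including $1$. Therefore $z$ is rational. □
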